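\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Generic stability and uniqueness of smooth travelling waves for the inviscid surface quasi-geostrophic equation}
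\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smooth travelling vortex pairs constructed by Gravejat and Smets for the inviscid surface quasi-geostrophic equation. For a generic profile function, in the sense of Baire, we prove that each of these waves is orbitally stable, whatever its speed and its flux, and that the wave is unique up to translations for almost every value of these parameters. The main ingredient is a rigidity theorem: for a generic profile, a travelling pair is determined by the distribution function of its active scalar. We obtain it by perturbing the profile at high frequency, which turns information on the areas enclosed by the streamlines into information on their shape.
\end{abstract}

\section{Introduction}

This paper deals with the inviscid surface quasi-geostrophic equation
\begin{equation}
\label{eq:sqg}
\tag{SQG}
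\partial_t \theta + u \cdot \nabla \theta = 0, \qquad u = \nabla^\perp \Lambda^{-1} \theta,
\end{equation}
in the plane. We write $x = (r, z)$, $\nabla^\perp = (- \partial_z, \partial_r)$ and $\Lambda = (- \Delta)^{1/2}$, so that $\Lambda^{-1}$ is the convolution with $(2 \pi |x|)^{-1}$. Since the work of Constantin, Majda and Tabak~\cite{CMT}, this equation has served as a planar model for three-dimensional ideal fluids, and little is known about its smooth solutions over long times. Castro, C\'ordoba and G\'omez-Serrano~\cite{CCG} found smooth rotating solutions, and Gravejat and Smets~\cite{GS} found smooth travelling ones (see also~\cite{ADMW, GC}). We ask whether the waves of~\cite{GS} are stable and whether they are unique.

Let us recall their construction. Functions on the half-plane $\H := \{ r > 0 \}$ are identified with their odd extensions in $r$. Given a profile $f$, a speed $c > 0$ and a flux $k > 0$, one solves
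\begin{equation}
\label{eq:main}
\Lambda \Psi = \Theta, \qquad \text{where} \quad \Theta := f(w) \quad \text{and} \quad w := \Psi - c r - k \quad \text{in } \H.
\end{equation}
Then $\Theta(r, z - c t)$ is a solution to~\eqref{eq:sqg}. We fix $2 \leq \nu < 3$ and take the profile in the set $\cF$ of non-zero functions $f \in C^\infty(\R)$ such that
$$
f = 0 \text{ on } (- \infty, 0], \qquad f''' \geq 0, \qquad |f|_\nu := \sup_{y \geq 0} \frac{|f(y)|}{(1 + y)^\nu} < + \infty.
$$
These are the hypotheses of~\cite{GS}. We equip $\cF$ with the topology of the norms $|f|_\nu + \| f \|_{C^j([0, j])}$, $j \geq 1$. Since $\cF \cup \{ 0 \}$ is closed in a Fr\'echet space, $\cF$ is a Baire space. A subset is \emph{residual} if it contains a countable intersection of dense open sets; it is then dense.

Let $X$ be the space of functions in $\dot{H}^{1/2}(\R^2) \subset L^4(\R^2)$ which are odd in $r$, with $\| \Psi \|^2 := \frac{1}{2} \int_{\R^2} |\Lambda^{1/2} \Psi|^2$. The solutions to~\eqref{eq:main} in $X$ are the critical points of
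$$
E(\Psi) := \frac{1}{2} \| \Psi \|^2 - \int_\H F(\Psi - c r - k), \qquad F(y) := \int_0^y f.
$$
When $\Psi$ is a non-zero solution, we call $(\Psi, c, k)$ a \emph{travelling pair} with profile $f$, and $\Theta$ its \emph{scalar}. A \emph{ground state} is a minimizer of $E$ on the Nehari manifold
$$
\cN := \big\{ \Psi \in X \setminus \{ 0 \} : E'(\Psi)(\Psi) = 0 \big\}.
$$
It is proved in~\cite{GS} that a ground state exists for all $f$, $c$ and $k$, and that it provides a travelling pair with a smooth and compactly supported scalar.

Smooth solutions close to these waves are not known to be global, so we allow weak solutions. Let $Y$ be the space defined by the norm
$$
\| \theta \|_Y := \| (1 + r) \theta \|_{L^1(\H)} + \| \theta \|_{L^2(\H)},
$$
and let $Y_+$ be the cone of its elements which are non-negative in $\H$. The energy and the impulse are $\cH(\theta) := \frac{1}{2} \int_\H \theta \Lambda^{-1} \theta$ and $P(\theta) := \int_\H r \theta$. For $\theta, \theta_0 \in Y_+$, we write $\theta \prec \theta_0$ when
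$$
\cH(\theta) \geq \cH(\theta_0), \qquad P(\theta) \leq P(\theta_0), \qquad \int_\H (\theta - a)_+ \leq \int_\H (\theta_0 - a)_+ \quad \text{for all } a \geq 0.
$$
An \emph{admissible solution} is a distributional solution $\theta : [0, T) \to Y_+$ to~\eqref{eq:sqg}, weakly continuous in $L^2$, such that $\theta(t) \prec \theta(0)$ for all $t$. Smooth solutions with compactly supported data in $Y_+$ are admissible as long as they exist, and every datum in $Y_+$ generates a global admissible solution (Lemma~\ref{lem:weak}). Our main result is

\begin{thm}
\label{thm:main}
The following statements hold for every profile $f$ in a residual subset of $\cF$.
\begin{itemize}
\item[(i)] For all $c, k > 0$, every ground state is orbitally stable. More precisely, if $\Theta$ is its scalar and $\eps > 0$, there exists $\delta > 0$ such that any admissible solution on $[0, T)$, $T \leq + \infty$, with $\| \theta(0) - \Theta \|_Y \leq \delta$ satisfies
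$$
\sup_{0 \leq t < T} \ \inf_{a \in \R} \big\| \theta(t) - \Theta(\cdot, \cdot - a) \big\|_Y \leq \eps.
$$
\item[(ii)] For all $c, k > 0$, the scalar of every ground state is, up to translations in $z$, the only maximizer of the energy among its rearrangements in $\H$ with the same impulse.
\item[(iii)] For Lebesgue-almost every $(c, k)$, the ground state is unique up to translations in $z$.
\end{itemize}
\end{thm}

The conservation laws alone give the stability of the set of all ground states with a given distribution function. The difficulty is to rule out a drift inside this set. We do so by a rigidity theorem, which is not restricted to ground states. Let $\cT$ be the group of maps $(r, z) \mapsto (r, \pm z + a)$, $a \in \R$.

\begin{thm}
\label{thm:rigid}
The following holds for every profile $f$ in a residual subset of $\cF$. If $(\Psi_1, c_1, k_1)$ and $(\Psi_2, c_2, k_2)$ are travelling pairs with profile $f$ whose scalars are equimeasurable in $\H$, then $\Psi_1 = \Psi_2 \circ \iota$ for some $\iota \in \cT$.
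\end{thm}

The distinction between a stable set and a stable wave is familiar for the Euler equation. Burton, Lopes Filho and Nussenzveig Lopes~\cite{BLN} proved the stability of sets of energy-maximizing vortex pairs. Individual stability was obtained for the Lamb dipole by Abe and Choi~\cite{AC}, and close to it or at large impulse by Abe, Jeong, Qin and Zhan~\cite{AJQZ}, who leave the intermediate regime open. For~\eqref{eq:sqg} and its generalizations, Cao, Qin, Zhan and Zou~\cite{CQZZ} proved uniqueness and stability for the circular pair, which corresponds to $f(y) = y_+$ and $k = 0$. Cao, Lai and Qin~\cite{CLQ} proved the stability of sets of maximizers, and studied uniqueness and stability for waves of small speed. To our knowledge, Theorem~\ref{thm:main} is the first stability result for individual travelling waves of~\eqref{eq:sqg} which relies neither on a hidden radial symmetry nor on a small parameter. It has two limitations. It does not decide the case of a prescribed profile, and, as in~\cite{BLN, AC, CQZZ}, the perturbed solutions are odd and have a sign in $\H$.

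Theorem~\ref{thm:rigid} may be compared with the work of Choffrut and \v{S}ver\'ak~\cite{CS}, in which steady Euler flows are locally parametrized by their distribution functions under non-degeneracy assumptions. The classical genericity theorems for semilinear equations are one-dimensional~\cite{BC}, or let the nonlinearity depend on $x$~\cite{BP}. Such a dependence is forbidden here, since $\Theta$ would no longer be a travelling wave. We use oscillating perturbations of $f$ instead, somewhat as oscillating data are used for boundary determination in inverse problems~\cite{KV}.

\section{Strategy of the proof}

We first reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:rigid}. Let $\cF_+$ be the set of profiles with $f''' > 0$ on $(0, + \infty)$. It is a countable intersection of open sets. It is dense, since one may add to $f'''$ a small multiple of $e^{- y - 1/y} \mathbf{1}_{y > 0}$. Every $f \in \cF$ satisfies
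\begin{equation}
\label{eq:super}
y f'(y) \geq 2 f(y) \quad \text{and} \quad y f(y) \geq 3 F(y) \qquad \text{for } y \geq 0.
\end{equation}
We use the following facts from~\cite[Proposition~1]{GS}. If $\Psi \in X$ has a non-zero positive part in $\H$, then $\tau \mapsto E(\tau \Psi)$ has a single critical point $\tau_\Psi$ in $(0, + \infty)$, at which it is maximal. Hence
\begin{equation}
\label{eq:minmax}
\alpha := \inf_\cN E = \inf_\Psi \max_{\tau > 0} E(\tau \Psi),
\end{equation}
the last infimum being taken over such functions. Moreover, $\alpha > 0$, the inequality $\| \Psi \|^2 \leq 6 E(\Psi)$ holds on $\cN$, and ground states solve~\eqref{eq:main}. The next two lemmas remove the Steiner symmetry from the regularity and compactness statements of~\cite{GS}.

\begin{lem}
\label{lem:reg}
For any travelling pair, $\Psi = \Lambda^{-1} \Theta$ is smooth and tends to $0$ at infinity, and $\{ w \geq 0 \}$ is a compact subset of $\H$.
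\end{lem}

\begin{lem}
\label{lem:comp}
Let $(f_j, c_j, k_j) \to (f, c, k)$ in $\cF \times (0, + \infty)^2$, and let $E_j$, $\cN_j$, $\alpha_j$ be the corresponding objects. Then $\limsup \alpha_j \leq \alpha$. If $\Psi_j \in \cN_j$ and $\limsup E_j(\Psi_j) \leq \alpha$, then, up to a subsequence and to translations in $z$, $\Psi_j$ converges in $X$ to a ground state of $E$.
\end{lem}

Convex duality connects the Nehari problem with the conserved quantities.

\begin{prop}
\label{prop:kelvin}
Let $f \in \cF_+$ and let $\Theta$ be the scalar of a ground state. Assume that $\theta_j \prec \theta_j^0$ and that $\theta_j^0 \to \Theta$ in $Y$. Up to a subsequence and to translations in $z$, $\theta_j$ converges in $Y$ to the scalar of a ground state for the same $(f, c, k)$, and this scalar is equimeasurable with $\Theta$.
\end{prop}

A differentiability argument, in the spirit of Ma\~n\'e~\cite{Mane}, gives

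\begin{prop}
\label{prop:ae}
For $f$ in a residual subset of $\cF$ and almost every $(c, k)$, the scalars of all the ground states are equimeasurable.
\end{prop}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:rigid}. Take $f \in \cF_+$ in the residual sets of Theorem~\ref{thm:rigid} and Proposition~\ref{prop:ae}, and let $\Theta$ be the scalar of a ground state. Proposition~\ref{prop:kelvin}, applied to constant sequences, shows together with Theorem~\ref{thm:rigid} that any $\theta \prec \Theta$ has the form $\Theta \circ \iota$ with $\iota \in \cT$. The kernel of $\Lambda^{-1}$ on odd functions is a positive decreasing function of $|z - z'|$ for fixed $r, r' > 0$. By the Riesz rearrangement inequality, the Steiner symmetrization of $\Theta$ in $z$ is therefore such a $\theta$. So $\Theta$ is even in $z$ after a translation, and every $\Theta \circ \iota$ is a translate of $\Theta$. This proves (ii), and (iii) follows from Proposition~\ref{prop:ae} and Theorem~\ref{thm:rigid}.

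For (i) we argue as Cazenave and Lions~\cite{CL}. If it failed, there would be admissible solutions $\theta^j$ and times $t_j$ such that $\theta^j(0) \to \Theta$, while $\theta^j(t_j)$ stays at a positive distance from the translates of $\Theta$. Since $\theta^j(t_j) \prec \theta^j(0)$, this contradicts Proposition~\ref{prop:kelvin} and Theorem~\ref{thm:rigid}. The statement applies for all times to all nearby data in $Y_+$, because of

\begin{lem}
\label{lem:weak}
Every $\theta_0 \in Y_+$ is the initial datum of an admissible solution on $[0, + \infty)$.
\end{lem}

\medskip

We turn to Theorem~\ref{thm:rigid}. Where $\nabla w \neq 0$, we set
$$
q := |\nabla w|, \qquad n := \frac{\nabla w}{q}, \qquad \kappa := \operatorname{div} n, \qquad N := q_n + \frac{1}{2} q \kappa.
$$
The subscripts $n$ and $s$ denote derivatives along $n$ and $n^\perp$. Thus $q$ is the speed of the fluid in the moving frame, and $\kappa$ is the curvature of the streamlines. A \emph{tangential density} is a smooth function $A$ of $q > 0$, of $\kappa$, and of finitely many of their $s$-derivatives. A \emph{density} is an expression $\Phi = A + B N$, where $A$ and $B$ are tangential. We let $\partial_q \Phi := \partial_q A + N \partial_q B$, the other variables being fixed. For a regular value $y > 0$ of $w$, we define
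$$
\cI_\Phi(w, y) := \int_{\{ w = y \}} \Phi \, ds.
$$
By the coarea formula, $- \cI_{1/q}(w, \cdot)$ is the derivative of the distribution function of $w$. Our aim is to deduce from the equality of these integrals for two solutions the equality of many more.

Fix an integer $m \geq 2$, and two bounded non-empty open intervals $I$ and $I'$ with rational endpoints such that $\bar{I} \subset I'$ and $\inf I' > 0$. Let $\cP(f)$ be the set of travelling pairs with profile $f$ such that
\begin{gather*}
c, k \in [1/m, m], \qquad |\Psi| \leq m, \qquad \{ w > 0 \} \subset [1/m, m] \times [- m, m], \\
\max w \geq \sup I', \qquad |\nabla w| \geq 1/m \quad \text{on } \{ w \in I' \}.
\end{gather*}

\begin{lem}
\label{lem:holder}
Let $\gamma \in \{ \frac{3}{2}, \frac{5}{2}, \ldots \}$. The elements of $\cP(f)$ satisfy
$$
\| \Psi \|_{C^{\gamma + 1}(\R^2)} \leq C \big( 1 + \| f \|_{C^\gamma([0, m])} \big),
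$$
where $C$ depends only on $m$, $\gamma$ and a bound for $\| f \|_{C^1([0, m])}$. If profiles $f_j$ are bounded in $C^K([0, m])$, $K \geq 2$, and tend uniformly on $[0, m]$ to a profile $f$, then any sequence of elements of $\cP(f_j)$ has a subsequence which converges to an element of $\cP(f)$, the functions $\Psi_j$ converging in $C^K(\R^2)$.
\end{lem}

Let $\beta \in C_c^\infty(I')$ be equal to $1$ near $\bar{I}$. For $f \in \cF_+$ and $K \geq 4$, the function
\begin{equation}
\label{eq:flambda}
f_\lambda(y) := f(y) + \lambda^{- K} \beta(y) \cos(\lambda y)
\end{equation}
is in $\cF$ when $\lambda$ is large. The central computation of the paper is

\begin{prop}
\label{prop:osc}
For each density $\Phi$ there is an integer $K_0$ with the following property. Let $K \geq K_0$ and $f \in \cF_+$. Assume that elements $(\Psi_\lambda, c_\lambda, k_\lambda)$ of $\cP(f_\lambda)$ converge, as in Lemma~\ref{lem:holder}, to $(\Psi_\infty, c_\infty, k_\infty) \in \cP(f)$ along a sequence $\lambda \to + \infty$. Then, for all $\chi \in C_c^\infty(I)$,
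$$
\lambda^K \int_I \chi(y) \sin(\lambda y) \, \cI_\Phi(w_\lambda, y) \, dy \longrightarrow - \frac{1}{2} \int_I \chi(y) \, \cI_{\partial_q \Phi}(w_\infty, y) \, dy.
$$
\end{prop}

To exploit it, we fix $\eta \in \{ 0, 1 \}$. A \emph{configuration} with profile $f$ is a couple of elements of $\cP(f)$. When $\eta = 1$, we require in addition that
\begin{equation}
\label{eq:apart}
\| \Psi_1 - \Psi_2 \circ \iota \|_{L^\infty} \geq 1/m \qquad \text{for all } \iota \in \cT.
\end{equation}
A configuration \emph{satisfies} a density $\Phi$ if
$$
\cI_\Phi(w_1, y) = \eta \, \cI_\Phi(w_2, y) \qquad \text{for all } y \in I.
$$
Given a set $\cS$ of densities, let $\cB_\eta(\cS)$ be the set of profiles for which some configuration satisfies every element of $\cS$. By Lemma~\ref{lem:holder} and a diagonal argument, $\cB_\eta(\cS)$ is closed, and the configurations with a given profile form a compact set for the $C^\infty$ topology. Hence $\cB_\eta(\cS)$ is the intersection of the sets $\cB_\eta(\cS_0)$ over the finite subsets $\cS_0$ of $\cS$.

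Suppose that $\cB_\eta(\{ \Phi_0 \})$ contains a non-empty open set $\cU$. By the previous remark and Zorn's lemma, there is a set $\cS \ni \Phi_0$ which is maximal for the property $\cU \subset \cB_\eta(\cS)$. We call it a \emph{maximal set}, and we show that it is large.

Consider a closed curve carrying a positive function $q$. If the curve moves with normal velocity $h$ while $q$ varies at the rate $\dot{q}$, then
\begin{equation}
\label{eq:var}
(ds)\dot{} = \kappa h \, ds, \qquad \dot{\kappa} = - h_{ss} - \kappa^2 h, \qquad (Z_s)\dot{} = (\dot{Z})_s - \kappa h Z_s,
\end{equation}
for any quantity $Z$ carried by the curve. Integrating by parts, we associate with any tangential density $A$ two tangential densities $\sU A$ and $\sV A$ such that
\begin{equation}
\label{eq:UV}
\Big( \int A \, ds \Big)\dot{\phantom{\big|}} = \int \big( \dot{q} \, \sU A + h \, \sV A \big) \, ds.
\end{equation}
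We set $\sW A := N \, \sU A + \sV A$. The rules~\eqref{eq:var} are unchanged when a constant is added to $q$, so the operators $\sU$, $\sV$ and $\sW$ commute with $\partial_q$.

\begin{lem}
\label{lem:closure}
A maximal set $\cS$ has the following properties.
\begin{itemize}
\item[(a)] It contains every density which is satisfied by all the configurations satisfying $\cS$. In particular, it is a vector space.
\item[(b)] If $\Phi \in \cS$, then $\partial_q \Phi \in \cS$.
\item[(c)] If $A \in \cS$ is tangential and $h \in C^\infty(0, + \infty)$, then $h(q) \, \sW A \in \cS$ and $\kappa \, \sU A \in \cS$.
\end{itemize}
\end{lem}

These rules will generate enough identities to show that two solutions are congruent on a small open set. We then conclude by the classical unique continuation property of $\Lambda$ (see e.g.~\cite{GSU}), in the following form.

\begin{lem}
\label{lem:ucp}
Consider two travelling pairs with the same profile, and a rigid motion $\iota$ of $\R^2$. If $w_1 = w_2 \circ \iota$ on a non-empty open subset of $\H \cap \iota^{-1}(\H)$, then $\iota \in \cT$ and $\Psi_1 = \Psi_2 \circ \iota$.
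\end{lem}

We apply the scheme twice. The first application excludes degenerate families of streamlines, and the second one compares two solutions.

\begin{prop}
\label{prop:nondeg}
The closed set $\cB_0(\{ q_s^2 \kappa_s^2 \})$ has empty interior.
\end{prop}

\begin{prop}
\label{prop:congr}
The closed set $\cB_1(\{ 1/q \})$ has empty interior.
\end{prop}

Theorem~\ref{thm:rigid} is a consequence of the last statement. Let $f \in \cF_+$ lie outside $\cB_1(\{ 1/q \})$ for each of the countably many choices of $(m, I, I')$. Suppose that two travelling pairs have equimeasurable scalars and are not related by an element of $\cT$. Since $f$ is strictly increasing on $[0, + \infty)$, the positive parts of $w_1$ and $w_2$ are equimeasurable. By Sard's theorem and Lemma~\ref{lem:reg}, we can choose $I'$ whose closure consists of regular values of both functions and lies below their common maximum. As $\Psi_1$ and $\Psi_2$ are non-zero and vanish at infinity, the infimum over $\cT$ of the left-hand side of~\eqref{eq:apart} is positive. For large $m$, the two pairs thus form a configuration satisfying $1/q$, which is a contradiction.

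\section{Details of the proofs}

\subsection{Proof of Lemma~\ref{lem:reg}}

We have $|\Theta| \leq C |\Psi|^\nu \mathbf{1}_{|\Psi| > k}$, and $\{ |\Psi| > k \}$ has finite measure. Hence $\Theta \in L^1 \cap L^{4/\nu}$ and $\Psi = \Lambda^{-1} \Theta$. If $\Psi \in L^p$ with $4 \leq p < 2 \nu$, the Hardy--Littlewood--Sobolev inequality gives $\Psi \in L^{\tilde{p}}$ with
$$
\frac{1}{\tilde{p}} = \frac{\nu}{p} - \frac{1}{2} \leq \frac{1}{p} - \frac{3 - \nu}{4}.
$$
If $p = 2 \nu$, it gives $\Psi \in L^{\tilde{p}}$ for all finite $\tilde{p} \geq 4$. After finitely many steps, $\Theta$ belongs to a Lebesgue space with exponent larger than $2$. So $\Psi$ is bounded and uniformly continuous, and it tends to $0$ at infinity. Since it vanishes for $r = 0$, the set $\{ w \geq 0 \}$ is compact in $\H$. Smoothness follows from the Schauder estimates recalled in Subsection~\ref{sub:holder}. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}

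Let $\Psi \in X$. Where $\Psi - c_j r - k_j$ or $\Psi - c r - k$ is positive, we have $1 + r \leq C \Psi$. By convexity, $f'(y) \leq C (1 + y)^2$ for $y \geq 0$. It follows that
\begin{equation}
\label{eq:unif}
\big| E_j(\Psi) - E(\Psi) \big| + \big| E_j'(\Psi)(\Psi) - E'(\Psi)(\Psi) \big| \leq o(1) \int_\H \Psi^4 \leq o(1) \| \Psi \|^4.
\end{equation}
By~\eqref{eq:super}, the function $\tau \mapsto \tau^{-2} \int_\H f(\tau \Psi - c r - k) \Psi$ is non-decreasing. Therefore, when $\int_\H f(w) \Psi > 0$,
\begin{equation}
\label{eq:tau}
\tau_\Psi \text{ lies between } 1 \text{ and } \frac{\| \Psi \|^2}{\int_\H f(w) \Psi}.
\end{equation}
Applying~\eqref{eq:unif}, and~\eqref{eq:tau} for $E_j$, to a ground state of $E$, we obtain $\limsup \alpha_j \leq \alpha$.

The sequence $(\Psi_j)$ of the statement is bounded. It is also bounded away from $0$, since $\| \Psi_j \|^2 \leq C \int_\H \Psi_j^4 \leq C \| \Psi_j \|^4$. By~\eqref{eq:unif} and~\eqref{eq:tau}, $\tau_{\Psi_j} \to 1$ and $\tau_{\Psi_j} \Psi_j$ is a minimizing sequence for $E$ on $\cN$. We may thus assume that the parameters do not depend on $j$.

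The constraint $\Gamma(\Psi) := E'(\Psi)(\Psi)$ is of class $C^1$, and~\eqref{eq:super} gives $\Gamma'(\Psi)(\Psi) \leq - \| \Psi \|^2$ on $\cN$. By Ekeland's principle, we may modify $\Psi_j \in \cN$ by $o(1)$ in $X$ so that $E'(\Psi_j) \to 0$.

We exclude vanishing as in~\cite{Lions}. With $p := \nu + 1 \in [3, 4)$, we have
$$
0 < \inf_j \| \Psi_j \|^2 \leq C \int_{\{ w_j > 0 \}} \Psi_j^p.
$$
The region $r > R$ contributes at most $(c R)^{p - 4} \int \Psi_j^4$ to the integral, which is small for a fixed large $R$. The functions $v_j := (\Psi_j - k/2)_+$ are bounded in $H^{1/2}(\R^2)$, and $\Psi_j \leq 2 v_j$ on $\{ w_j > 0 \}$. Tiling the strip $0 < r < R$ by unit squares $Q$, the Sobolev inequality on each square gives
$$
\int_{0 < r < R} v_j^p \leq C \sup_Q \| v_j \|_{L^p(Q)}^{p - 2} \, \| v_j \|_{H^{1/2}(\R^2)}^2.
$$
The supremum is therefore bounded below. After translations in $z$ and an extraction, $\Psi_j$ converges weakly in $X$, in $L^p_{\rm loc}$ and almost everywhere to some $\Psi \neq 0$. The limit is a critical point of $E$, so $\Psi \in \cN$. On $\cN$,
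$$
E(\Psi) = \frac{1}{6} \| \Psi \|^2 + \int_\H \Big( \frac{1}{3} f(w) \Psi - F(w) \Big),
$$
with a non-negative integrand. Fatou's lemma and $E(\Psi) \geq \alpha$ now give $E(\Psi) = \alpha$ and $\| \Psi_j \| \to \| \Psi \|$. \qed

\subsection{Proof of Proposition~\ref{prop:kelvin}}

Let $f^{-1}$ be the inverse of $f$ on $[0, + \infty)$. By~\eqref{eq:super}, $f^{-1}(\sigma) \leq C (1 + \sigma^{1/2})$. The Legendre transform of $F$ is
\begin{equation}
\label{eq:legendre}
F^*(\sigma) = \int_0^\sigma f^{-1} = \int_0^{+ \infty} (\sigma - a)_+ \, (f^{-1})'(a) \, da \qquad (\sigma \geq 0),
\end{equation}
and the weight $(f^{-1})'$ is positive. The functional
$$
E^*(\theta) := \int_\H F^*(\theta) + c P(\theta) + k \int_\H \theta - \cH(\theta)
$$
is continuous on $Y_+$, since $Y \subset L^{4/3}$ and $\Lambda^{-1}$ maps odd functions in $L^{4/3}$ into $X$. By~\eqref{eq:legendre}, $\theta \prec \theta_0$ implies $E^*(\tau \theta) \leq E^*(\tau \theta_0)$ for all $\tau > 0$. Young's inequality $F(y) \geq \sigma y - F^*(\sigma)$ yields
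$$
E(\Lambda^{-1} \theta) \leq E^*(\theta),
$$
with equality for the scalar of a critical point of $E$. In particular $E^*(\Theta) = \alpha$. Since $f$ is convex, $f^{-1}(\sigma)/\sigma$ is non-increasing. Hence
$$
\frac{1}{\tau} \frac{d}{d \tau} E^*(\tau \Theta) = \frac{1}{\tau} \int_\H \Theta \big( f^{-1}(\tau \Theta) + c r + k \big) - 2 \cH(\Theta)
$$
is strictly decreasing in $\tau$. It vanishes at $\tau = 1$ by~\eqref{eq:main}, so $E^*(\tau \Theta) < \alpha$ for $\tau \geq 0$, $\tau \neq 1$.

For large $j$, the function $\psi_j := \Lambda^{-1} \theta_j$ is positive in $\H$, and $\tau_j := \tau_{\psi_j}$ satisfies
$$
\alpha \leq E(\tau_j \psi_j) \leq E^*(\tau_j \theta_j) \leq E^*(\tau_j \theta_j^0) \leq C \big( \tau_j + \tau_j^{3/2} \big) - \frac{\tau_j^2}{2} \cH(\Theta).
$$
Thus $(\tau_j)$ is bounded, and any limit point $\tau$ satisfies $E^*(\tau \Theta) \geq \alpha$. It follows that $\tau_j \to 1$ and $E(\tau_j \psi_j) \to \alpha$. By Lemma~\ref{lem:comp}, we may assume that $\psi_j$ converges in $X$ to a ground state, with scalar $\Theta'$.

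The relation $\theta_j \prec \theta_j^0$ implies $\| \theta_j \|_{L^2} \leq \| \theta_j^0 \|_{L^2}$, so $\theta_j \rightharpoonup \Theta'$ in $L^2$. Since $\cH(\theta_j) \to \cH(\Theta')$, weak lower semicontinuity gives $\Theta' \prec \Theta$. Each of the four terms of $E^*(\Theta')$ is then at most the corresponding term of $E^*(\Theta)$. Both sums equal $\alpha$, so the terms are equal. By~\eqref{eq:legendre},
$$
\int_\H (\Theta' - a)_+ = \int_\H (\Theta - a)_+ \qquad \text{for all } a \geq 0,
$$
which means that $\Theta'$ and $\Theta$ are equimeasurable. Finally,
$$
\limsup \| \theta_j \|_{L^2} \leq \| \Theta' \|_{L^2} \quad \text{and} \quad \limsup \int_\H (1 + r) \theta_j \leq \int_\H (1 + r) \Theta'.
$$
The first inequality gives strong convergence in $L^2$. The second one, with Scheff\'e's lemma, gives convergence in $Y$. \qed

\subsection{Proof of Proposition~\ref{prop:ae}}

Let $G \in C_c^\infty(0, + \infty)$ be non-negative, and let $\omega(f, c, k)$ be the difference between the maximum and the minimum of $\int_\H G(w)$ over the ground states. This integral is continuous in $(\Psi, c, k)$ and invariant under translations in $z$. By Lemma~\ref{lem:comp}, $\omega$ is upper semicontinuous.

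Take $f \in \cF_+$. For small $|\eps|$, $f + \eps G'$ is in $\cF_+$. Fix $(c, k)$ and let $\alpha(\eps)$ be the corresponding minimal value. By~\eqref{eq:minmax}, it is non-increasing in $\eps$, hence differentiable almost everywhere. If $\Psi$ is a ground state for $f + \eps G'$, then~\eqref{eq:minmax} and~\eqref{eq:tau} provide numbers $\tau_h \to 1$ such that
$$
\alpha(\eps + h) \leq \alpha(\eps) - h \int_\H G(\tau_h \Psi - c r - k) = \alpha(\eps) - h \int_\H G(w) + o(h)
$$
as $h \to 0$, with either sign. At a point of differentiability, we obtain $\int_\H G(w) = - \alpha'(\eps)$ for every ground state, so that $\omega(f + \eps G', c, k) = 0$. By Fubini's theorem, for almost every small $\eps$, this equality holds for almost every $(c, k)$.

Consequently, for each integer $j \geq 2$, the set of profiles for which
$$
\big\{ (c, k) \in [1/j, j]^2 : \omega(f, c, k) \geq 1/j \big\}
$$
has measure less than $1/j$ is dense. It is open by upper semicontinuity and compactness. We intersect these sets over $j$, and over a countable family of functions $G$ containing a sequence increasing to the indicator of each open interval of $(0, + \infty)$ with rational endpoints. For $f$ in the intersection and almost every $(c, k)$, the function $w_+$ has the same distribution for all ground states, and so does $f(w)$. \qed

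\subsection{Proof of Lemma~\ref{lem:weak}}

The argument is essentially that of Resnick~\cite{Res}. Let $\Gamma_\eps$ be a radial mollification of $(2 \pi |x|)^{-1}$, and let non-negative functions $\theta_0^\eps \in C_c^\infty(\H)$ tend to $\theta_0$ in $Y$. The transport equation with velocity $u^\eps := \nabla^\perp \Gamma_\eps * \theta^\eps$ has a global smooth solution, because all the derivatives of $u^\eps$ are controlled by the $L^1$-norm. The solution remains odd, so the flow preserves $\H$. The distribution function in $\H$, the impulse and $\int \theta^\eps \, \Gamma_\eps * \theta^\eps$ are conserved.

The product $u^\eps \theta^\eps$ is bounded in $L^1$. Hence, on bounded time intervals, $\theta^\eps$ is equicontinuous in time as a distribution, and $|\theta^\eps|$ is tight in $L^1$. Along a subsequence, $\theta^\eps(t) \rightharpoonup \theta(t)$ in $L^2$ for every $t$.

If kernels $\Xi_\eps(x, x')$ are bounded by $C/|x - x'|$ and converge locally uniformly off the diagonal, we can pass to the limit in $\iint \Xi_\eps(x, x') \theta^\eps(x) \theta^\eps(x')$. Indeed, the region $|x - x'| < \delta$ contributes $O(\delta)$ by Young's inequality, and the rest is handled by tightness and weak convergence. The choice $\Xi_\eps = \Gamma_\eps(x - x')$ shows that $\cH(\theta(t)) = \cH(\theta_0)$. For a test function $\varphi$, the choice
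$$
\Xi_\eps = \frac{1}{2} \nabla^\perp \Gamma_\eps(x - x') \cdot \big( \nabla \varphi(x) - \nabla \varphi(x') \big)
$$
represents $\int \theta^\eps u^\eps \cdot \nabla \varphi$, and shows that $\theta$ solves~\eqref{eq:sqg}. The other inequalities in $\theta(t) \prec \theta_0$ follow from weak lower semicontinuity. \qed

\subsection{Proof of Lemma~\ref{lem:holder}}
\label{sub:holder}

Let $\Omega := [1/(2 m), 2 m] \times [- 2 m, 2 m]$. We use two standard estimates. The first is the Schauder estimate: for non-integer $\gamma > 0$, $\Lambda^{-1}$ maps the functions of $C^\gamma$ supported in a fixed compact set continuously into $C^{\gamma + 1}(\R^2)$. The second is the composition estimate~\cite[Appendix~A]{Hor1}: for $\gamma \geq 1$,
\begin{equation}
\label{eq:compo}
\| g \circ v \|_{C^\gamma} \leq C \big( \| g \|_{C^\gamma} \| v \|_{C^1}^\gamma + \| g \|_{C^1} \| v \|_{C^\gamma} + \| g \|_{L^\infty} \big).
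\end{equation}

Since $\Theta$ is bounded and has support in a fixed compact set, $\Psi$ is bounded in $C^{1/2}$. Then so is $\Theta$, and $\Psi$ is bounded in $C^{3/2}$. For $\gamma \geq 3/2$, the two estimates give
$$
\| \Psi \|_{C^{\gamma + 1}} \leq C \big( 1 + \| f \|_{C^\gamma([0, m])} + \| \Psi \|_{C^\gamma} \big),
$$
and the bound follows by induction. The compactness statement results from the case $\gamma = K - 1/2$ and Ascoli's theorem, the behaviour at infinity being controlled by $\Psi = \Lambda^{-1} \Theta$. All the conditions defining $\cP(f)$ pass to the limit. For the last one, this uses that $I'$ is open. \qed

\subsection{Proof of Proposition~\ref{prop:osc}}

We drop the index $\lambda$ from $w_\lambda$, and set $g := f_\lambda - f$. Let $d \geq 2$ bound the order of the derivatives of $w$ which occur in $\Phi$, and let $J := d + 2$. Finitely many lower bounds on $K$, depending only on $d$, will be required. Constants do not depend on $\lambda$. By Lemma~\ref{lem:holder},
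\begin{equation}
\label{eq:crude}
\| w \|_{C^j(\Omega)} \leq C_j \big( 1 + \lambda^{j - K} \big) \qquad \text{for all } j \geq 0.
\end{equation}
In this subsection, functions compactly supported in $\Omega$ are extended by zero rather than by oddness. Equation~\eqref{eq:main} then reads
\begin{equation}
\label{eq:local}
w = \Lambda^{-1} \big( f(w) + g(w) \big) + R \qquad \text{in } \Omega.
\end{equation}
Here $R$ collects $- c r - k$ and the contribution of the left half-plane, so it is bounded in every $C^j(\Omega)$.

\medskip
\noindent\emph{Step 1. The oscillating part of $w$.}
We use the classical expansion of a pseudo-differential operator applied to an oscillating function (see~\cite[\S 18]{Shu} and~\cite[\S 7.7]{Hor2}). If $a$ is supported in $\{ w \in \operatorname{supp} \beta \}$, where $q \geq 1/m$, then
\begin{equation}
\label{eq:wkb}
\Lambda^{-1} \big( a e^{i \lambda w} \big) = e^{i \lambda w} \sum_{j < J} \lambda^{- 1 - j} L_j a + O \big( \lambda^{- 1 - J} \big) \qquad \text{in } L^\infty(\Omega).
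\end{equation}
The remainder is controlled by a finite number of derivatives of $a$ and $w$, which depends only on $J$. The differential operator $L_j$ has order $j$, and its coefficients are smooth functions of $\nabla w, \ldots, \nabla^{j + 1} w$. With $p(\xi) := |\xi|^{-1}$, the first two are
$$
L_0 a = p(\nabla w) a, \qquad L_1 a = - i \Big( \nabla p(\nabla w) \cdot \nabla a + \frac{1}{2} \operatorname{tr} \big( D^2 p(\nabla w) D^2 w \big) a \Big).
$$
In the frame $(n, n^\perp)$, we have $\nabla p = - q^{-2} n$ and $D^2 p = q^{-3} \operatorname{diag}(2, - 1)$, and the diagonal entries of $D^2 w$ are $q_n$ and $q \kappa$. Therefore
$$
L_0 a = \frac{a}{q}, \qquad L_1 a = i \Big( \frac{a_n}{q^2} - \frac{q_n a}{q^3} + \frac{\kappa a}{2 q^2} \Big).
$$
We define recursively
$$
b_j := L_j \big( \beta(w) \big) + \sum_{l < j} L_{j - 1 - l} \big( f'(w) b_l \big), \qquad b := \sum_{j < J} \lambda^{- j} b_j, \qquad \zeta := \lambda^{- K - 1} \Re \big( b e^{i \lambda w} \big).
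$$
Each $b_j$ is a smooth function of the derivatives of $w$ of order at most $j + 1$, supported in $\{ w \in \operatorname{supp} \beta \}$. On $\{ w \in I \}$,
\begin{equation}
\label{eq:b}
b_0 = \frac{1}{q}, \qquad b_1 = \frac{f'(w)}{q^2} + i \Big( \frac{\kappa}{2 q^2} - \frac{q_n}{q^3} \Big).
\end{equation}
Since $g(w) + f'(w) \zeta = \lambda^{- K} \Re \big( (\beta(w) + \lambda^{-1} f'(w) b) e^{i \lambda w} \big)$, it follows from~\eqref{eq:crude} and~\eqref{eq:wkb} that, for large $K$,
\begin{equation}
\label{eq:zeta}
\zeta - \Lambda^{-1} \big( g(w) + f'(w) \zeta \big) = O \big( \lambda^{- K - J - 1} \big) \qquad \text{in } L^\infty(\Omega).
\end{equation}

\medskip
\noindent\emph{Step 2. The function $\bar{w} := w - \zeta$ is bounded in $C^{K + d + 1}(\Omega)$.}
We take $K \geq J$. Then $f(w) - f'(w) \zeta - f(\bar{w}) = O(\zeta^2) = O(\lambda^{- K - J - 1})$. Subtracting~\eqref{eq:zeta} from~\eqref{eq:local}, we obtain
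\begin{equation}
\label{eq:wbar}
\bar{w} = \Lambda^{-1} f(\bar{w}) + R + e, \qquad \| e \|_{L^\infty(\Omega)} \leq C \lambda^{- K - J - 1}.
\end{equation}
By~\eqref{eq:compo} and~\eqref{eq:crude}, the functions $b$ and $e^{i \lambda w}$ are $O(\lambda^M)$ in $C^M(\Omega)$ for every $M$. The same is then true of $\zeta$, $\bar{w}$, $f(\bar{w})$ and $e$. By interpolation,
$$
\| e \|_{C^{K + J}} \leq C \| e \|_{L^\infty}^{1 - \frac{K + J}{M}} \| e \|_{C^M}^{\frac{K + J}{M}} \leq C \lambda^{- 1 + \frac{(K + J)(K + J + 1)}{M}},
$$
which is bounded if we choose $M = (K + J + 1)^2$.

The function $\bar{w}$ is bounded in $C^1$, the support of $f(\bar{w})$ is contained in that of $f(w)$, and $f$ does not depend on $\lambda$. Applying the Schauder estimate and~\eqref{eq:compo} repeatedly to~\eqref{eq:wbar}, we bound $\bar{w}$ in $C^{K + J - 1/2}(\Omega)$. This proves the claim.

Each derivative of $\cI_\Phi(\bar{w}, y)$ with respect to $y$ costs one derivative of $\bar{w}$. So $\cI_\Phi(\bar{w}, \cdot)$ is bounded in $C^{K + 1}$ near $\operatorname{supp} \chi$, and $K + 1$ integrations by parts give
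\begin{equation}
\label{eq:smoothpart}
\lambda^K \int_I \chi(y) \sin(\lambda y) \, \cI_\Phi(\bar{w}, y) \, dy = O(\lambda^{-1}).
\end{equation}

\medskip
\noindent\emph{Step 3. The first variation.}
Let $\delta$ denote the derivative at $w$ in the direction $\zeta$, taken at a fixed point $x$ for local quantities. We have $\| \zeta \|_{C^{d + 2}} \leq C \lambda^{d + 1 - K}$. If $K \geq 2 d + 3$, Taylor's formula gives, uniformly for $y \in \operatorname{supp} \chi$,
\begin{equation}
\label{eq:taylor}
\cI_\Phi(w, y) - \cI_\Phi(\bar{w}, y) = \int_{\{ w = y \}} \Big( \delta \Phi - \frac{\zeta}{q} \big( \Phi_n + \kappa \Phi \big) \Big) \, ds + O \big( \lambda^{- K - 1} \big).
\end{equation}
We write $\cO$ for any function $\lambda^{- K - 1} \Re(a e^{i \lambda w})$ on $\{ w \in I \}$, where $a$ is bounded together with the finitely many derivatives that we need. Since $w_s = 0$, an $s$-derivative preserves this form. In particular $\zeta = \cO$, and
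$$
\delta n = \frac{\zeta_s}{q} n^\perp = \cO, \qquad \delta \kappa = \Big( \frac{\zeta_s}{q} \Big)_s + \frac{\zeta_s}{q} \operatorname{div} n^\perp = \cO.
$$
By~\eqref{eq:b},
\begin{equation}
\label{eq:dq}
\delta q = \zeta_n = \lambda^{- K - 1} \Re \big( (i \lambda q b + b_n) e^{i \lambda w} \big) = - \lambda^{- K} \sin(\lambda w) + \cO.
\end{equation}
The identity $\delta(Z_s) = (\delta Z)_s - \zeta_s Z_n/q$ shows that all the $s$-derivatives of $q$ and $\kappa$ of positive order have variations of the form $\cO$. Next,
$$
\delta(q_n) = \zeta_{nn} + \cO = \lambda^{- K - 1} \Re \Big( \big( - \lambda^2 q^2 b + i \lambda (q_n b + 2 q b_n) \big) e^{i \lambda w} \Big) + \cO,
$$
and~\eqref{eq:b} yields
\begin{align*}
- \lambda^2 q^2 b + i \lambda (q_n b + 2 q b_n) & = - \lambda^2 q - \lambda f'(w) - i \lambda \Big( \frac{\kappa}{2} - \frac{q_n}{q} \Big) - i \lambda \frac{q_n}{q} + O(1) \\
& = - \lambda^2 q - \lambda f'(w) - \frac{i \lambda \kappa}{2} + O(1).
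\end{align*}
Hence
$$
\delta(q_n) = - \lambda^{- K} \big( \lambda q + f'(w) \big) \cos(\lambda w) + \frac{\kappa}{2} \lambda^{- K} \sin(\lambda w) + \cO.
$$
In $\delta N$, the sine term cancels with $\frac{\kappa}{2} \delta q$ by~\eqref{eq:dq}. This cancellation is the reason for the definition of $N$. We are left with
$$
\delta N = - \lambda^{- K} \big( \lambda q + f'(w) \big) \cos(\lambda w) + \cO.
$$
For $\Phi = A + B N$, equation~\eqref{eq:taylor} thus becomes
\begin{align*}
\lambda^K \big( \cI_\Phi(w, y) - \cI_\Phi(\bar{w}, y) \big) = & - \sin(\lambda y) \, \cI_{\partial_q \Phi}(w, y) \\
& - \cos(\lambda y) \big( \lambda \, \cI_{q B}(w, y) + f'(y) \, \cI_B(w, y) \big) + O(\lambda^{-1}).
\end{align*}
We multiply by $\chi(y) \sin(\lambda y)$ and integrate. The three integrals $\cI$ on the right-hand side are bounded in $C^2$ as functions of $y$. Two integrations by parts show that the terms containing $\sin(2 \lambda y)$ or $\cos(2 \lambda y)$ contribute $O(\lambda^{-1})$. Only $- \frac{1}{2} \int \chi \, \cI_{\partial_q \Phi}(w, \cdot)$ remains, and it converges to the announced limit. We conclude with~\eqref{eq:smoothpart}. \qed

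\subsection{Proof of Lemma~\ref{lem:closure}}

Property (a) is immediate from maximality.

For (b), let $\cS_0$ be a finite subset of $\cS$ containing $\Phi$, and let $f \in \cU \cap \cF_+$. The set $\cU$ contains a ball centred at $f$ for one of the norms defining the topology. So, if $K$ is large, the profiles $f_\lambda$ in~\eqref{eq:flambda} belong to $\cU$ for all large $\lambda$. We also take $K \geq K_0$, and $K$ larger than the orders of the elements of $\cS_0$.

For each $\lambda$, choose a configuration with profile $f_\lambda$ which satisfies $\cS_0$. By Lemma~\ref{lem:holder}, a subsequence converges in $C^K$ to a configuration with profile $f$, which still satisfies $\cS_0$. We apply Proposition~\ref{prop:osc} to both sides of the identity
$$
\cI_\Phi(w_{1, \lambda}, \cdot) = \eta \, \cI_\Phi(w_{2, \lambda}, \cdot).
$$
As $\chi$ is arbitrary, the limit configuration satisfies $\partial_q \Phi$. The closed set $\cB_\eta(\cS_0 \cup \{ \partial_q \Phi \})$ thus contains $\cU \cap \cF_+$, and hence $\cU$. This holds for every $\cS_0$, so $\cU \subset \cB_\eta(\cS \cup \{ \partial_q \Phi \})$. By maximality, $\partial_q \Phi \in \cS$.

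For (c), we differentiate with respect to the level. When $y$ increases, the curve $\{ w = y \}$ moves with
\begin{equation}
\label{eq:level}
h = \frac{1}{q}, \qquad \dot{q} = \frac{q_n}{q} = \frac{N}{q} - \frac{\kappa}{2}.
\end{equation}
By~\eqref{eq:UV}, $\partial_y \cI_A = \cI_{\sD A}$, where
$$
\sD A := \frac{1}{q} \sW A - \frac{\kappa}{2} \sU A.
$$
So $\sD A \in \cS$ for every tangential $A \in \cS$, by (a). The same holds with $\partial_q A$ in place of $A$, by (b). Since $\partial_q$ commutes with $\sU$ and $\sW$,
$$
\sD(\partial_q A) - \partial_q(\sD A) = q^{-2} \, \sW A, \qquad q^{- j} \, \sW(\partial_q A) - \partial_q \big( q^{- j} \, \sW A \big) = j q^{- j - 1} \, \sW A.
$$
By induction, $q^{- j} \sW A \in \cS$ for all $j \geq 2$ and all tangential $A \in \cS$. The linear combinations of these powers are uniformly dense on compact subsets of $(0, + \infty)$. So (a) gives $h(q) \sW A \in \cS$ for every smooth $h$. Finally, $\kappa \, \sU A = 2 (q^{-1} \sW A - \sD A) \in \cS$. \qed

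\subsection{Proof of Lemma~\ref{lem:ucp}}

Let $O$ be the open set of the statement. The function $\mu := \Theta_1 - \Theta_2 \circ \iota$ is smooth, has compact support and vanishes on $O$. Its potential $\Lambda^{-1} \mu = \Psi_1 - \Psi_2 \circ \iota$ coincides on $O$ with the affine function $\ell := c_1 r + k_1 - c_2 \, r \circ \iota - k_2$. The function
$$
v(x, \xi) := \frac{1}{2 \pi} \int_{\R^2} \frac{\mu(x')}{\sqrt{|x - x'|^2 + \xi^2}} \, dx'
$$
is even in $\xi$, and harmonic in the connected open set $\R^3 \setminus (\operatorname{supp} \mu \times \{ 0 \})$. The harmonic function $v - \ell$ has zero Cauchy data on $O \times \{ 0 \}$, so it vanishes identically by analyticity. Since $v$ tends to $0$ at infinity, we get $\ell = 0$ and $v = 0$. Hence $\Psi_1 = \Psi_2 \circ \iota$.

The equality $\ell = 0$ forces $r \circ \iota = r + r_0$ for some constant $r_0$. Then $\Psi_1$ is odd with respect to both lines $r = 0$ and $r = - r_0$, so it is $2 r_0$-periodic in $r$. As it is non-zero and vanishes at infinity, $r_0 = 0$. Thus $\iota \in \cT$. \qed

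\subsection{Proof of Proposition~\ref{prop:nondeg}}

Assume the contrary, and let $\cS$ be a maximal set for $\eta = 0$ and $\Phi_0 = q_s^2 \kappa_s^2$. In any configuration satisfying $\cS$, the function $w_1$ is such that $q_s \kappa_s = 0$ on $\{ w_1 \in I \}$. By Lemma~\ref{lem:closure}(a), $A := q_s \kappa_s$ is in $\cS$. The integral of $\kappa \, \sU A$ is the variation~\eqref{eq:UV} for $\dot{q} = \kappa$ and $h = 0$, which equals $\int \kappa_s^2 \, ds$. By Lemma~\ref{lem:closure}(c), we deduce that $\kappa_s = 0$ on $\{ w_1 \in I \}$, for any configuration satisfying $\cS$.

It follows that $\kappa_s Z \in \cS$ for every tangential density $Z$. For $a \in \R$, we choose
$$
h := e^{a q}, \qquad Z := \big( h_{ss} + \kappa^2 h \big)_s.
$$
The integral of $h \, \sW(\kappa_s Z)$ is the variation of $\int \kappa_s Z \, ds$ for the normal velocity $h$ and $\dot{q} = h N$. On a curve where $\kappa_s = 0$, it equals $- \int Z^2 \, ds$ by~\eqref{eq:var}. By Lemma~\ref{lem:closure}(c), $Z = 0$ on $\{ w_1 \in I \}$ for all $a$. Now $e^{- a q} Z$ is a polynomial in $a$ with leading term $a^3 q_s^3$. Hence $q_s = 0$ as well.

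Fix such a configuration. The level sets $\{ w_1 = y \}$, $y \in I$, are non-empty unions of closed curves with constant curvature, that is, of circles. Since $\partial_n n = (q_s/q) n^\perp = 0$, their orthogonal trajectories are straight. So $w_1$ is radial in an annulus around one of the circles. Lemma~\ref{lem:ucp} implies that every rotation about its centre belongs to $\cT$, which is absurd. \qed

\subsection{Proof of Proposition~\ref{prop:congr}}

Assume that $\cB_1(\{ 1/q \})$ contains a non-empty open set $\cU$, and let $\cS$ be a maximal set for $\eta = 1$ and $\Phi_0 = 1/q$.

\medskip
\noindent\emph{Step 1. We have $\varphi(q) \kappa^j q_s^{2 l} \in \cS$ for all $\varphi \in C^\infty(0, + \infty)$ and all integers $j, l \geq 0$.}
By Lemma~\ref{lem:closure}(b), $\cS$ contains all the negative powers of $q$, hence every $\varphi(q)$ by (a). For $A = \varphi(q) \kappa^j$, we have $\kappa \, \sU A = \varphi'(q) \kappa^{j + 1}$. So (c) and an induction on $j$ settle the case $l = 0$.

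Assume the claim for some $l$ and all $j$. Given $a, \mu \in \R$, set
$$
\Pi := \kappa^{j + 1} q_s^{2 l}, \qquad A := e^{(\mu - a) q} \Pi, \qquad h := e^{a q}.
$$
Then $h \sW A \in \cS$ by (c). Its integral is the variation of $\int A \, ds$ for the normal velocity $h$ and $\dot{q} = h N$. By~\eqref{eq:var}, it is equal to
$$
\int e^{\mu q} \Big( (\mu - a) N \Pi + \kappa \Pi + \frac{\partial \Pi}{\partial q_s} \big( N_s + a N q_s - \kappa q_s \big) - \frac{\partial \Pi}{\partial \kappa} \big( a^2 q_s^2 + a q_{ss} + \kappa^2 \big) \Big) \, ds.
$$
This is a polynomial in $a$, in which the coefficient of $a^2$ is
$$
- (j + 1) \int e^{\mu q} \kappa^j q_s^{2 l + 2} \, ds.
$$
Taking a second difference in $a$, we deduce from (a) that $e^{\mu q} \kappa^j q_s^{2 l + 2} \in \cS$. The exponentials span a dense subspace of the continuous functions on any compact interval. This completes the induction.

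\medskip
\noindent\emph{Step 2. Matching the two solutions on an open set.}
By Proposition~\ref{prop:nondeg}, we can pick $f \in \cU$ outside $\cB_0(\{ q_s^2 \kappa_s^2 \})$. Take a configuration with profile $f$ which satisfies $\cS$, and let
$$
\Sigma_i := \big( w, q, \kappa, q_s^2 \big), \quad \text{computed for } w = w_i, \qquad i = 1, 2.
$$
Let $y \in I$. By Step~1 and the Stone--Weierstrass theorem, the images of the arc-length measures of $\{ w_1 = y \}$ and $\{ w_2 = y \}$ under $\Sigma_1$ and $\Sigma_2$ are equal. Comparing their supports, we obtain
\begin{equation}
\label{eq:image}
\Sigma_1 \big( \{ w_1 \in I \} \big) = \Sigma_2 \big( \{ w_2 \in I \} \big).
\end{equation}

By the choice of $f$, there is a disc $O \subset \{ w_1 \in I \}$ on which $q_s \kappa_s \neq 0$ for $w_1$. The Jacobian of $(w, q)$ is $q q_s$, so we may assume that $(w_1, q_1)$ is a chart on $O$. Likewise, the open subset of $\{ w_2 \in I \}$ where $q_s \neq 0$ for $w_2$ is a countable union of closed discs $D_j$, such that $(w_2, q_2)$ is a chart near each of them.

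By~\eqref{eq:image}, the relatively closed sets $O \cap \Sigma_1^{-1}(\Sigma_2(D_j))$ cover $O$. By Baire's theorem, one of them contains a disc $O'$. On $O'$, the transition map $\iota := (w_2, q_2)^{-1} \circ (w_1, q_1)$ is a diffeomorphism onto its image, and
$$
\Sigma_1 = \Sigma_2 \circ \iota.
$$

\medskip
\noindent\emph{Step 3. The map $\iota$ is a rigid motion.}
On $O'$ for $w_1$, and on $\iota(O')$ for $w_2$, we have
$$
\kappa = \hat{\kappa}(w, q), \qquad q_s^2 = \hat{\rho}(w, q),
$$
with the same smooth functions $\hat{\kappa}$ and $\hat{\rho}$. Differentiating along the level curves gives $q_{ss} = \frac{1}{2} \partial_2 \hat{\rho}$ and $\kappa_s = q_s \partial_2 \hat{\kappa}$. In particular $\partial_2 \hat{\kappa} \neq 0$, by the choice of $O$. The variation of the curvature in~\eqref{eq:var}, applied to the motion~\eqref{eq:level}, reads $\kappa_n = - \kappa^2 - q (1/q)_{ss}$. In other words,
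$$
q \, \partial_1 \hat{\kappa} + q_n \, \partial_2 \hat{\kappa} = - \hat{\kappa}^2 + \frac{\partial_2 \hat{\rho}}{2 q} - \frac{2 \hat{\rho}}{q^2}.
$$
So $q_n$ is also the same function of $(w, q)$ for both solutions. The same is then true of
$$
|\nabla w|^2 = q^2, \qquad \nabla w \cdot \nabla q = q q_n, \qquad |\nabla q|^2 = q_n^2 + q_s^2.
$$
These are the coefficients of the inverse of the Euclidean metric in the coordinates $(w, q)$. Hence the differential of $\iota$ is orthogonal at every point of $O'$, and $\iota$ is the restriction of a rigid motion.

Since $w_1 = w_2 \circ \iota$ on $O'$, Lemma~\ref{lem:ucp} gives $\iota \in \cT$ and $\Psi_1 = \Psi_2 \circ \iota$. This contradicts~\eqref{eq:apart}. \qed

\begin{thebibliography}{99}

\bibitem{AC} K.~Abe and K.~Choi. Stability of Lamb dipoles. \emph{Arch. Ration. Mech. Anal.} 244 (2022), 877--917.

\bibitem{AJQZ} K.~Abe, I.-J.~Jeong, G.~Qin and W.~Zhan. A variational family of traveling vortex dipoles: transition, uniqueness, and stability. arXiv:2609.17962.

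\bibitem{ADMW} W.~Ao, J.~D\'avila, M.~del Pino, M.~Musso and J.~Wei. Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation. \emph{Trans. Amer. Math. Soc.} 374 (2021), 6665--6689.

\bibitem{BC} P.~Brunovsk\'y and S.-N.~Chow. Generic properties of stationary state solutions of reaction-diffusion equations. \emph{J. Differential Equations} 53 (1984), 1--23.

\bibitem{BP} P.~Brunovsk\'y and P.~Pol\'a\v{c}ik. The Morse--Smale structure of a generic reaction-diffusion equation in higher space dimension. \emph{J. Differential Equations} 135 (1997), 129--181.

\bibitem{BLN} G.~R.~Burton, M.~C.~Lopes Filho and H.~J.~Nussenzveig Lopes. Nonlinear stability for steady vortex pairs. \emph{Comm. Math. Phys.} 324 (2013), 445--463.

\bibitem{CLQ} D.~Cao, S.~Lai and G.~Qin. Slow traveling-wave solutions for the generalized surface quasi-geostrophic equation. arXiv:2301.00368.

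\bibitem{CQZZ} D.~Cao, G.~Qin, W.~Zhan and C.~Zou. Existence and stability of smooth traveling circular pairs for the generalized surface quasi-geostrophic equation. arXiv:2103.04041.

\bibitem{CCG} A.~Castro, D.~C\'ordoba and J.~G\'omez-Serrano. Global smooth solutions for the inviscid SQG equation. \emph{Mem. Amer. Math. Soc.} 266 (2020).

\bibitem{CL} T.~Cazenave and P.-L.~Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} 85 (1982), 549--561.

\bibitem{CS} A.~Choffrut and V.~\v{S}ver\'ak. Local structure of the set of steady-state solutions to the 2D incompressible Euler equations. \emph{Geom. Funct. Anal.} 22 (2012), 136--201.

\bibitem{CMT} P.~Constantin, A.~Majda and E.~Tabak. Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar. \emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem{GSU} T.~Ghosh, M.~Salo and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE} 13 (2020), 455--475.

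\bibitem{GC} L.~Godard-Cadillac. Smooth traveling-wave solutions to the inviscid surface quasi-geostrophic equations. \emph{C. R. Math. Acad. Sci. Paris} 359 (2021), 85--98.

\bibitem{GS} P.~Gravejat and D.~Smets. Smooth travelling-wave solutions to the inviscid surface quasi-geostrophic equation. \emph{Int. Math. Res. Not.} (2019), 1744--1757; arXiv:1705.06935.

\bibitem{Hor1} L.~H\"ormander. The boundary problems of physical geodesy. \emph{Arch. Ration. Mech. Anal.} 62 (1976), 1--52.

\bibitem{Hor2} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.

\bibitem{KV} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements. \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem{Lions} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part~2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

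\bibitem{Mane} R.~Ma\~n\'e. Generic properties and problems of minimizing measures of Lagrangian systems. \emph{Nonlinearity} 9 (1996), 273--310.

\bibitem{Res} S.~Resnick. \emph{Dynamical problems in non-linear advective partial differential equations}. PhD thesis, University of Chicago, 1995.

\bibitem{Shu} M.~A.~Shubin. \emph{Pseudodifferential Operators and Spectral Theory}. Second edition, Springer, 2001.

\end{thebibliography}

\end{document}
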